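\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amsthm,amssymb,array}

\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\n}{\nabla}
\newcommand{\dd}{\partial}
\newcommand{\er}{\varepsilon}
\renewcommand{\div}{\operatorname{div}}
\newcommand{\osc}{\operatorname*{osc}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\arsinh}{\operatorname{arsinh}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\title{A sharp continuity criterion for solutions to the equation
$-\Delta u+b\cdot\n u=0$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For divergence-free $b$ in dimension $n\ge3$ we find the exact conditions, in the Orlicz and Morrey scales, under which all solutions to $-\Delta u+b\cdot\n u=0$ are continuous. For $b\in L_p$ we find the optimal bound on the dimension of the set of discontinuity. In the plane we construct a bounded, nowhere continuous solution with $b\in L_2$, which answers a question of Filonov.
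\end{abstract}

\section{Formulation of the results}

Let $B_r(x)\subset\R^n$ be the ball with center $x$ and radius $r$, and $B_r=B_r(0)$. We study the equation
\begin{equation}\label{eq}
Lu:=-\Delta u+b\cdot\n u=0\quad\text{in }B_1 .
\end{equation}
Throughout the paper $b\in L_2(B_1)$, and a solution is a function $u\in W_2^1(B_1)$ such that
$$
\int_{B_1}(\n u\cdot\n h+h\,b\cdot\n u)\,dx=0\qquad\forall h\in C_0^\infty(B_1).
$$
Since $b\cdot\n u\in L_1$, this identity extends to all bounded $h\in\mathring W_2^1(B_1)$. Suprema, infima and oscillations are essential ones. We call $u$ continuous at $x$ if $\osc_{B_r(x)}u\to0$ as $r\to0$, and write $\Sigma(u)$ for the set of points of $B_1$ where this fails. Our purpose is to determine how large $b$ has to be for $\Sigma(u)$ to be nonempty, and how large $\Sigma(u)$ can then be. The answers are collected in Table 1.

\subsection{Case $n\ge3$}

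Let $\div b=0$. Solutions are H\"older continuous if $b$ belongs to $L_n$ \cite{S}, to a critical Morrey space \cite{NU}, or to $BMO^{-1}$ \cite{SSSZ}. Ignatova \cite{I} proved continuity for certain slightly supercritical logarithmic Morrey spaces. In the opposite direction, the following is known.

\begin{theorem}[\cite{F}, Theorem 1.6]\label{tF}
Let $n\ge3$, $p<n$. For some divergence-free $b\in L_p$, equation \eqref{eq} has a bounded discontinuous solution.
\end{theorem}

This extends an example from \cite{SSSZ}; another construction is given in \cite{W}. The drifts in \cite{F,W} grow like $|x|^{-\mu}$ with $\mu>1$, so they do not locate the point at which continuity is lost. Our main result does.

\begin{theorem}\label{tO}
Let $n\ge3$, $\frac{n-1}2<q<n$, and let $\psi:[0,\infty)\to[e,\infty)$ be any nondecreasing function. Consider the divergence-free drifts $b\in L_q(B_1)$ with
\begin{equation}\label{orl}
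\int_{B_1}\frac{|b|^n}{\psi(|b|)}\,dx<\infty .
\end{equation}
If
\begin{equation}\label{crit}
\int_1^\infty\frac{(\ln\psi(t))^n}{t\,\psi(t)}\,dt=\infty,
\end{equation}
then for every such drift all solutions to \eqref{eq} are continuous. If the integral \eqref{crit} converges, then for some such drift, which moreover belongs to $\bigcap_{p<n}L_p$, there is a bounded solution discontinuous at the origin.
\end{theorem}

No regularity of $\psi$ is required. The assumption $b\in L_q$ is automatic for $n=3,4$, because $b\in L_2$. For $n\ge5$ it cannot be weakened to $b\in L_{(n-1)/2}$; see Theorem \ref{tE}.

\medskip
{\bf Example 1.} Let $\psi(t)=\ln t\,(\ln\ln t)^\beta$ for large $t$. Then \eqref{orl} guarantees continuity if and only if $\beta\le n+1$.

\medskip
We deduce Theorem \ref{tO} from two statements about the scale-invariant quantity
$$
K_p(x,r)=r\Bigl(\frac1{|B_r|}\int_{B_r(x)}|b|^p\,dy\Bigr)^{1/p}.
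$$

\begin{theorem}\label{tH}
Let $n\ge3$, $\frac{n-1}2<p<\infty$, $b\in L_p(B_1)$, $\div b=0$. Every solution $u$ to \eqref{eq} is locally bounded. There are positive constants $c_0,C_0$, depending only on $n$ and $p$, with the following properties for all balls $\overline{B_r(x)}\subset B_1$.

1) If $u\ge0$ in $B_r(x)$, then
\begin{equation}\label{har}
\sup_{B_{r/2}(x)}u\le e^{C_0(1+K_p(x,r))}\inf_{B_{r/2}(x)}u .
\end{equation}

2) For $0<\rho\le r/4$,
\begin{equation}\label{mod}
\osc_{B_\rho(x)}u\le\exp\Bigl(-c_0\int_{4\rho}^re^{-C_0K_p(x,t)}\,\frac{dt}t\Bigr)\osc_{B_r(x)}u .
\end{equation}
In particular, $u$ is continuous at $x$ if $\int_0e^{-C_0K_p(x,t)}\,dt/t=\infty$.
\end{theorem}

Local boundedness and a Harnack inequality with some constant depending on $\|b\|_{L_p}$ are known; see \cite{NU,IKR,FS} for $p>n/2$ and \cite{K,AD} for $p>(n-1)/2$. The point of \eqref{har} is that the exponent is linear in the norm of the drift, as it is for bounded drifts \cite[Theorem 8.20]{GT}. This is optimal, as $u=e^{\lambda x_n}$, $b=\lambda e_n$ shows. The integral test is optimal too.

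\begin{theorem}\label{tC}
Let $n\ge3$, and let $G:(0,1)\to[0,\infty)$ be a nonincreasing function with
$$
\int_0^1e^{-rG(r)}\,\frac{dr}r<\infty .
$$
There exist a divergence-free $b\in C^\infty(\overline{B_1}\setminus\{0\})\cap\bigcap_{p<n}L_p(B_1)$ and a bounded solution $u$ to \eqref{eq} with $\Sigma(u)=\{0\}$. Moreover, $|b(x)|\le C(n)G(|x|)$ near the origin, and $K_p(x,r)\le C(n,p)\,rG(r)$ for $1\le p<n$ and all sufficiently small balls $B_r(x)\subset B_1$.
\end{theorem}

{\bf Example 2.} Consider the divergence-free drifts that are bounded away from the origin and satisfy $|b(x)|\le a|x|^{-1}\ln\ln(1/|x|)$ near it. All solutions are continuous if $a\le a_0(n)$, and there is a counterexample if $a\ge a_1(n)$. Here $0<a_0<a_1$.

\medskip
The solutions in \cite{F} have a single singular point. The next two theorems describe how large the set of discontinuity can be.

\begin{theorem}\label{tD}
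Let $n\ge3$ and $2\le p<n$.

1) If $p>\frac{n-1}2$, $b\in L_p(B_1)$ and $\div b=0$, then $\mathcal H^{n-p}(\Sigma(u))=0$ for every solution $u$.

2) For each $d\in(0,n-p)$ there exist a divergence-free $b\in L_p(B_1)$ and a bounded solution $u$ such that $\Sigma(u)$ has Hausdorff dimension $d$.
\end{theorem}

\begin{theorem}\label{tE}
Let $n\ge5$, $p=\frac{n-1}2$. There exist a divergence-free $b\in L_p(B_1)$ and a bounded solution $u$ with $\Sigma(u)=B_1$. The drift can be chosen so that $\liminf_{r\to0}K_p(x,r)=0$ for every $x$, and so that \eqref{orl} and \eqref{crit} hold for some nondecreasing $\psi$.
\end{theorem}

\subsection{Case $n=2$}

If $\div b=0$, solutions are H\"older continuous \cite{F}; the same holds if $\div b$ is small in the Hardy space \cite{Le}. In \cite[\S4.6]{F} it is asked whether bounded solutions are continuous for an arbitrary $b\in L_2$. They need not be.

\begin{theorem}\label{tP}
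Let $n=2$. There exist $b\in L_2(B_1)$ and a bounded solution $u$ to \eqref{eq} with $\Sigma(u)=B_1$.
\end{theorem}

Theorem \ref{tH} is proved in Section 2 and Theorem \ref{tC} in Section 3. Section 4 contains the proofs of Theorems \ref{tO}, \ref{tD} and \ref{tE}, and Section 5 that of Theorem \ref{tP}. Other scales of spaces are treated in Section 6.

\subsection{Table 1: the set of discontinuity}
In the rows with $n\ge3$ the drift is divergence-free.
$$
\renewcommand{\arraystretch}{1.4}
\begin{array}{|c|c|c|}
\hline
n\ge3 & b\in L_q,\ q>\frac{n-1}2,\ \text{and \eqref{orl}} & \Sigma\ \text{is always empty iff \eqref{crit} holds}\\
\hline
n\ge3 & b\in L_p,\ p\ge2,\ \frac{n-1}2<p<n & \dim\Sigma\le n-p,\ \text{and this is optimal}\\
\hline
n\ge5 & b\in L_p,\ 2\le p\le\frac{n-1}2 & \Sigma=B_1\ \text{is possible}\\
\hline
n=2 & b\in L_2 & \Sigma=B_1\ \text{is possible}\\
\hline
\end{array}
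$$

\section{Proof of Theorem \ref{tH}}

We use Moser's iteration and the argument of Bombieri and Giusti \cite{BG,M}. The gain comes from starting the iteration at powers of $u$ of size $1/(1+\|b\|_{L_p})$, for which the energy inequality is uniform in $b$. In this section the constants depend only on $n$ and $p$, unless stated otherwise.

\subsection{Cut-off function}

Put $S_t=\dd B_t$, $\theta=\frac{n-1}{2p}<1$ and $p'=\frac p{p-1}$. For $1/2\le t\le1$ the Gagliardo--Nirenberg inequality on the sphere reads
\begin{equation}\label{gn}
\|w\|_{L_{2p'}(S_t)}\le C\|w\|_{W_2^1(S_t)}^\theta\|w\|_{L_2(S_t)}^{1-\theta}.
\end{equation}
The selection of good spheres in the next lemma follows \cite{K,BS,AD}.

\begin{lemma}\label{lcut}
Let $0\le F\in L_p(B_1)$, $1/2\le\rho<R<1$, $\tau=R-\rho$ and $N=3/(1-\theta)$. There is a radial Lipschitz function $\eta$, equal to $1$ in $B_\rho$ and to $0$ outside $B_R$, with the following properties: $0\le\eta\le1$; $|\n\eta|\le C/\tau$; $\|F\|_{L_p(S_t)}\le2\tau^{-1}\|F\|_{L_p(B_1)}$ for a.e.\ $t$ such that $\n\eta\ne0$ on $S_t$; and
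$$
\lambda\int Fw^2|\n\eta|(\eta+|\n\eta|)\le\frac14\int\eta^2|\n w|^2
+C\Bigl(\frac{1+\lambda\|F\|_{L_p(B_1)}}\tau\Bigr)^N\int_{B_R}w^2
$$
for all $\lambda\ge0$ and $w\in C^1(B_1)$.
\end{lemma}

\begin{proof}
Let $I$ be the set of $t\in(\rho,R)$ for which $\|F\|^p_{L_p(S_t)}\le2\tau^{-1}\|F\|^p_{L_p(B_1)}$. Then $|I|\ge\tau/2$. Put
$$
\zeta(x)=|I\cap(|x|,\infty)|/|I|,\qquad\eta=\zeta^{1/(1-\theta)}.
$$
We have $|\n\eta|\le C\tau^{-1}\eta^\theta$, and $\n\eta=0$ a.e.\ on the set $\{|x|\notin I\}$. By the H\"older inequality and \eqref{gn}, the left-hand side is at most
$$
C\lambda\tau^{-3}\|F\|_{L_p(B_1)}\int_I\bigl(\eta^2\|w\|^2_{W_2^1(S_t)}\bigr)^\theta\bigl(\|w\|^2_{L_2(S_t)}\bigr)^{1-\theta}dt .
$$
Young's inequality completes the proof.
\end{proof}

\subsection{Smooth drifts}

\begin{lemma}\label{lhar}
Let $b\in C^\infty(\overline{B_1})$, $\div b=0$, and $K=1+\|b\|_{L_p(B_1)}$. Every solution $u\ge0$ satisfies $\sup_{B_{1/2}}u\le e^{CK}\inf_{B_{1/2}}u$.
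\end{lemma}

\begin{proof}
The solution is smooth in $B_1$. Replacing it by $u+\er$, we may assume that it is positive. Let $\eta$ be given by Lemma \ref{lcut} with $F=|b|$.

{\it Step 1: small powers.} Let $\gamma\ne0,1$, $w=u^{\gamma/2}$ and $\mu=|\gamma|/|\gamma-1|$. We test the equation with $u^{\gamma-1}\eta^2$ and integrate by parts in the drift term. This gives
$$
\int\eta^2|\n w|^2\le\mu\int w\eta|\n w||\n\eta|+\frac\mu2\int|b|w^2\eta|\n\eta| .
$$
Put $\chi=n/(n-2)$. By the Cauchy inequality, Lemma \ref{lcut} and the Sobolev inequality,
\begin{equation}\label{step}
\Bigl(\int_{B_\rho}u^{\gamma\chi}\Bigr)^{1/\chi}\le C\Bigl(\frac{1+\mu K}\tau\Bigr)^N\int_{B_R}u^\gamma .
\end{equation}
Suppose that $|\gamma|\le1/K$ and $|\gamma|=\chi^{-i-1/2}$ for an integer $i$. The exponents $\gamma\chi^j$, $j\ge0$, lie at distance at least $1-\chi^{-1/2}$ from $1$. Hence the corresponding values $\mu_j$ satisfy $\mu_jK\le C\chi^j$. Apply \eqref{step} with the exponent $\gamma\chi^j$ and the radii $R_{j+1}<R_j$, where $R_j=\rho+2^{-j}\tau$:
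$$
\|u^\gamma\|_{L_{\chi^{j+1}}(B_{R_{j+1}})}\le\bigl(C(2\chi)^{jN}\tau^{-N}\bigr)^{\chi^{-j}}\|u^\gamma\|_{L_{\chi^j}(B_{R_j})}.
$$
Multiplying these inequalities, we get $\sup_{B_\rho}u^\gamma\le C\tau^{-Nn/2}\int_{B_R}u^\gamma$. For an arbitrary $\gamma$ with $0<|\gamma|\le1/K$, choose $\gamma'$ of the above form with $1\le\gamma/\gamma'<\chi$ and use the H\"older inequality. With $N_1=\chi Nn/2$ we obtain
\begin{equation}\label{sup}
\sup_{B_\rho}u^\gamma\le C\tau^{-N_1}\int_{B_R}u^\gamma,\qquad0<|\gamma|\le1/K .
\end{equation}

{\it Step 2: the logarithm.} Take $\rho=3/4$, $R=7/8$ and $v=\ln u$. Let $\bar v(x)$ be the mean of $v$ over $S_{|x|}$. The flux of $b$ through each sphere is zero, so testing with $\eta^2/u$ gives
$$
\int\eta^2|\n v|^2=2\int\eta\n v\cdot\n\eta-2\int(v-\bar v)\,\eta\,b\cdot\n\eta .
$$
By \eqref{gn} and the Poincar\'e inequality, $\|v-\bar v\|_{L_{p'}(S_t)}\le C\|\n v\|_{L_2(S_t)}$. Also $\|b\|_{L_p(S_t)}\le CK$ on the spheres where $\n\eta\neq0$. Thus the right-hand side is at most $CK\|\eta\n v\|_{L_2}$, and $\|\n v\|_{L_2(B_{3/4})}\le CK$.

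{\it Step 3.} Let $V=\pm(v-c)/K$, where $c$ is the mean of $v$ over $B_{3/4}$. By Step 2, $\|V\|_{L_1(B_{3/4})}\le C$. Put $\varphi(R)=\max(e,\sup_{B_R}V)$. Let $1/2\le\rho<R\le3/4$, $\varphi=\varphi(R)$ and $s=2\varphi^{-1}\ln\varphi<1$. Then
$$
\int_{B_R}e^{sV}\le|B_1|e^{s\varphi/2}+e^{s\varphi}\,|B_R\cap\{V>\varphi/2\}|\le C\varphi .
$$
Inequality \eqref{sup} with $\gamma=\pm s/K$ now yields
$$
\sup_{B_\rho}V\le\frac\varphi2\Bigl(1+\frac{\ln(C\tau^{-N_1})}{\ln\varphi}\Bigr).
$$
The right-hand side is at most $3\varphi/4$ if $\varphi\ge(C\tau^{-N_1})^2$. So in all cases
$$
\varphi(\rho)\le\tfrac34\varphi(R)+C(R-\rho)^{-2N_1}.
$$
Iterate this along the radii $(3-\nu^j)/4$, $j\ge0$, where $\nu\in(0,1)$ and $\nu^{2N_1}>3/4$. Since $\varphi(3/4)<\infty$, we find $\varphi(1/2)\le C$. This holds for both signs, so $\osc_{B_{1/2}}\ln u\le CK$.
\end{proof}

\subsection{Approximation}

By scaling, it suffices to prove \eqref{har} and the boundedness of $u$ in $B_{r/2}(x)$ when $B_r(x)=B_1$. We approximate the drift; compare \cite[\S3.1]{FS}. Dilation and mollification give divergence-free $b_m\in C^\infty(\overline{B_1})$ converging to $b$ in $L_2$ and in $L_p$. For $g\in W_2^1(B_1)$ let $P_mg$ be the solution with the drift $b_m$ such that $W=P_mg-g\in\mathring W_2^1(B_1)$. It exists by the Lax--Milgram theorem, and $P_mg\ge0$ if $g\ge0$.

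Let $T=\max(-k,\min(k,W))$, $k\ge1$. The function $T\n W$ is the gradient of an element of $\mathring W_2^1$, so $\int T\,b_m\cdot\n W=0$. Consequently,
\begin{equation}\label{tr}
\int|\n T|^2=-\int(\n g\cdot\n T+T\,b_m\cdot\n g).
\end{equation}

For $g=u$ the right-hand side equals $\int T(b-b_m)\cdot\n u$ and tends to zero. Hence $P_mu\to u$ in measure, and a.e.\ along a subsequence. If $u\ge0$, Lemma \ref{lhar} applied to $P_mu$ gives \eqref{har} in the limit.

For $g=u_\pm=\max(\pm u,0)$, identity \eqref{tr} gives $\|\n T\|_{L_2}^2\le Ck$, where $C$ depends on $u$ and $b$ but not on $m$ or $k$. Therefore $|\{|W|\ge k\}|\le C/k$, and the numbers $\inf_{B_{1/2}}P_mu_\pm$ are bounded. By Lemma \ref{lhar}, the functions $P_mu=P_mu_+-P_mu_-$ are uniformly bounded in $B_{1/2}$. So $u$ is bounded there.

\subsection{Decay of the oscillation}

Put $\omega(r)=\osc_{B_r(x)}u$ and $r_j=2^{-j}r$. Applying \eqref{har} to $u-\inf_{B_{r_j}(x)}u$, we get
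$$
\omega(r_{j+1})\le\bigl(1-e^{-C(1+K_p(x,r_j))}\bigr)\,\omega(r_j).
$$
By the definition of $K_p$,
\begin{equation}\label{dbl}
K_p(x,s)\le2^{n/p}K_p(x,t),\qquad s\le t\le2s .
\end{equation}
Hence, for $j\ge1$ and suitable $c_0$, $C_0$,
$$
e^{-C(1+K_p(x,r_j))}\ge c_0\int_{r_j}^{r_{j-1}}e^{-C_0K_p(x,t)}\,\frac{dt}t .
$$
Multiplying over $j$ and using $1-y\le e^{-y}$, we arrive at \eqref{mod}. \qed

\section{Proof of Theorem \ref{tC}}

As in \cite{SSSZ,F}, we use an odd solution and a flow that separates the two half-spaces. The barrier is different: it is a subsolution only up to an exponentially small error, and this error is controlled by an estimate independent of the drift. We allow a general singular set, which will be needed for Theorem \ref{tD}.

\subsection{Maximum estimate}

The following lemma is a variant of Stampacchia's estimate \cite{S}; see also \cite{FS}.

\begin{lemma}\label{lmax}
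Let $\Omega\subset\R^n$ be a bounded domain, $n\ge3$, $b\in L_2(\Omega)$, $\div b=0$. Suppose that $w\in\mathring W_2^1(\Omega)$ satisfies $Lw\le\sum_ja_j\mathbf 1_{Q_j}$ in the sense of distributions, where $a_j\ge0$ and $Q_j\subset\Omega$. Then
$$
\sup_\Omega w\le C(n)\sum_ja_j|Q_j|^{2/n}.
$$
\end{lemma}

\begin{proof}
We may assume that the series converges; then $\sum a_j\mathbf 1_{Q_j}\in L_1$. Test the inequality with $T=\min((w-k)_+,h)$, where $k\ge0$, $h>0$. The drift term vanishes, as in \eqref{tr}. By the Sobolev inequality,
$$
h^2\,|\{w\ge k+h\}|^{1-2/n}\le C\int|\n T|^2\le Ch\sum_ja_j\min(|Q_j|,|\{w>k\}|).
$$
Put $m_i=2^{-i}|\Omega|$ and $k_i=\inf\{k\ge0:|\{w>k\}|\le m_i\}$. Then $k_0=0$ and $|\{w>k_i\}|\le m_i$. If $k_{i+1}>k_i$, then also $|\{w\ge k_{i+1}\}|\ge m_{i+1}$. Hence
$$
k_{i+1}-k_i\le Cm_i^{2/n-1}\sum_ja_j\min(|Q_j|,m_i).
$$
Since $0<2/n<1$, we have $\sum_im_i^{2/n-1}\min(|Q_j|,m_i)\le C|Q_j|^{2/n}$. It remains to note that $\sup w\le\lim k_i$.
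\end{proof}

\subsection{The drift}

Write $x=(y,z)$ with $y\in\R^{n-1}$, and let $D$ be the unit ball of $\R^{n-1}$. Let $E\subset D$ be a nonempty compact set of measure zero. Suppose that functions $\delta$, $\kappa$ and a vector field $Y$ with values in $\R^{n-1}$ are smooth on $\overline D\setminus E$ and satisfy there, for some constant $M$,
\begin{equation}\label{data}
\begin{gathered}
M^{-1}\dist(y,E)\le\delta\le\min(1,M\dist(y,E)),\qquad|\n\delta|+\delta|\Delta\delta|\le M,\\
\kappa\ge1,\qquad\delta|\n\kappa|+\delta^2|\Delta\kappa|\le M\kappa,\\
|Y|\le M\kappa,\qquad\kappa\le\delta\div Y\le M\kappa,\qquad\int_D\kappa^4\delta^{-1}dy<\infty .
\end{gathered}
\end{equation}
In \S\S3.2 and 3.3 the constants depend only on $n$ and $M$.

Fix an even $\sigma\in C_0^\infty(-2,2)$ with $0\le\sigma\le1$ and $\sigma=1$ on $[-1,1]$. For a constant $A$ to be chosen below, define
$$
s=\frac{\kappa z}\delta,\qquad H=As\,\sigma(z/\delta),\qquad b=\bigl(\dd_zH\;Y,\ -\div_y(HY)\bigr),
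$$
and put $b=0$ for $y\in E$. For $|z|\le2\delta$ we have
\begin{equation}\label{s}
|\n s|\le C\kappa/\delta,\qquad|\Delta s|\le C|s|/\delta^2 .
\end{equation}
The field $b$ is smooth off $E\times\{0\}$, and
\begin{equation}\label{bb}
|b|\le CA\,\kappa^2\delta^{-1}\mathbf 1_{\{|z|\le2\delta\}} .
\end{equation}
By the last condition in \eqref{data}, $b\in L_2(B_1)$. Replacing $H$ by $(1-\sigma(m\delta))H$, we obtain divergence-free fields $b_m\in C^\infty(\overline{B_1})$. They obey \eqref{bb} uniformly in $m$ and converge to $b$ a.e. So $b_m\to b$ in $L_2(B_1)$, and $\div b=0$ in $B_1$.

In the region $0\le z\le\delta$ we have $H=As$. The terms containing $Y\cdot\n_ys$ cancel in $b\cdot\n s$, and we get
\begin{equation}\label{key}
b\cdot\n s=-As\,\dd_zs\,\div Y\le-As\,\kappa^2/\delta^2 .
\end{equation}

\subsection{The barrier and the solution}

For $j\ge0$ put $D_j=\{y\in D:e^{-j-1}<\delta\le e^{-j}\}$, and let
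$$
S=\sum_{j\ge0}e^{2j}\bigl(e^{-j}|D_j|\bigr)^{2/n}\sup_{D_j}e^{-\kappa^2/8},
$$
where the terms with empty $D_j$ are omitted.

\begin{lemma}\label{lcon}
There are positive constants $A$ and $\er_0$, depending only on $n$ and $M$, such that if $S\le\er_0$, then \eqref{eq} has a solution $u$ with $|u|\le1$ and $\Sigma(u)=E\times\{0\}$.
\end{lemma}

\begin{proof}
Let $\Theta(s)=\frac2{\sqrt\pi}\int_0^se^{-t^2}dt$. In $B^+=B_1\cap\{z>0\}$ consider the function
$$
v=1-(1-\Theta(s))\,\sigma(2z/\delta),
$$
with $v=1$ for $y\in E$. It is smooth, $0\le v\le1$, and $v=1$ for $z\ge\delta$. Since $|\n v|\le C\kappa/\delta$, we have $v\in W_2^1(B^+)$. The trace of $v$ on $\{z=0\}$ is zero.

For $z<\delta/2$ we have $v=\Theta(s)$. By \eqref{s} and \eqref{key},
$$
Lv=\Theta'(s)\bigl(-\Delta s+2s|\n s|^2+b\cdot\n s\bigr)\le\Theta'(s)\,s\,\kappa^2\delta^{-2}(C-A).
$$
We fix $A$ so that this is nonpositive. For $\delta/2\le z\le\delta$ we have $\kappa/2\le s\le\kappa$, so \eqref{s} and \eqref{bb} give
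$$
|Lv|\le C\kappa^3e^{-\kappa^2/4}\delta^{-2}\le Ce^{-\kappa^2/8}\delta^{-2}.
$$
Thus $Lv\le\sum a_j\mathbf 1_{Q_j}$ in $B^+$, where
$$
Q_j=B^+\cap\{y\in D_j,\ z\le\delta\},\qquad|Q_j|\le e^{-j}|D_j|,\qquad a_j=Ce^{2j}\sup_{D_j}e^{-\kappa^2/8}.
$$

Let $u_m$ solve the equation with the drift $b_m$ in $B^+$, with $w_m=u_m-v\in\mathring W_2^1(B^+)$. By the maximum principle $0\le u_m\le1$, so $|w_m|\le1$. Testing with $w_m$ gives
$$
\|\n w_m\|^2_{L_2}\le\|\n v\|_{L_2}\bigl(\|\n w_m\|_{L_2}+\|b_m\|_{L_2}\bigr).
$$
Hence a subsequence of $u_m$ converges weakly in $W_2^1(B^+)$ to a function $u$ with $Lu=0$, $0\le u\le1$ and $u-v\in\mathring W_2^1(B^+)$. Lemma \ref{lmax} shows that $v-u\le CS$. If $\er_0$ is small, then $u\ge1/2$ on $B^+\cap\{z\ge\delta\}$.

Extend $u$ to $B_1$ as an odd function of $z$. The last component of $b$ is odd in $z$ and the others are even. Therefore the integral identity holds for even test functions by symmetry. It holds for odd ones because their restrictions to $B^+$ are bounded elements of $\mathring W_2^1(B^+)$. So $u$ solves \eqref{eq}.

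Every neighborhood of a point of $E\times\{0\}$ meets both $\{z\ge\delta\}$ and $\{z\le-\delta\}$ in sets of positive measure. The oscillation of $u$ in it is therefore at least $1$. Off $E\times\{0\}$ the drift is smooth, and so is $u$.
\end{proof}

\subsection{Proof of Theorem \ref{tC}}

Put $g(t)=e^{-t}G(e^{-t})$, so that $\int_0^\infty e^{-g}dt<\infty$. We first replace $g$ by a regular function. The monotonicity of $G$ implies that $g(t)\ge e^{-2}g(t')$ for $t\in(j,j+1]$, $t'\in(j-1,j]$, $j\ge1$. Hence
$$
m_j:=\sup_{(j,j+1]}\exp(-e^2g)\le\int_{j-1}^je^{-g}\,dt,\qquad j\ge1 .
$$
Also $m_0\le1$. So $\sum m_j<\infty$, and in particular $g(t)\to\infty$. The function
$$
k_1(t)=\inf_{t'>0}\bigl(g(t')+|t-t'|\bigr),\qquad t\in\R,
$$
is $1$-Lipschitz and nonnegative, and $k_1\le g$ on $(0,\infty)$. Moreover,
\begin{equation}\label{k1}
\sum_{i\ge0}\exp(-e^2k_1(i))\le\sum_{i,j\ge0}m_j\,e^{-\dist(i,[j,j+1])}<\infty .
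\end{equation}
Let $k_2$ be the convolution of $k_1$ with a fixed nonnegative mollifier supported in $[-1,1]$. Put $k=k_0+8e^2k_2$, where $k_0\ge8e^2$ is a constant. Then
$$
|k_2-k_1|\le1,\qquad|k'|\le8e^2\le k,\qquad|k''|\le Ck .
$$

We take
$$
E=\{0\},\qquad\delta=|y|,\qquad\kappa=k(\ln(1/|y|))^{1/2},\qquad Y=2\kappa\,y/|y| .
$$
Then
$$
\delta\div Y=2\kappa\Bigl(n-2-\frac{k'}{2k}\Bigr)\in[\kappa,2n\kappa];
$$
this is where $n\ge3$ matters. Since $k$ grows at most linearly, all conditions \eqref{data} hold with $M=M(n)$. Further, $|D_j|\le Ce^{-j(n-1)}$, so
$$
S\le Ce^{-k_0/8}\sum_{j\ge0}\exp(-e^2k_1(j)).
$$
By \eqref{k1}, $S\le\er_0$ for large $k_0$, and Lemma \ref{lcon} provides the solution.

On the support of $b$ we have $|y|\le|x|\le\sqrt5\,|y|$. Thus \eqref{bb} gives
$$
|b(x)|\le C(n)\,|x|^{-1}k(\ln(1/|x|)).
$$
In particular, $b\in L_p$ for all $p<n$. The majorant is a nonincreasing function of $|x|$, so the integral of its $p$-th power over $B_r(x)$ does not exceed that over $B_r$. Also $k(t+t')\le(1+t')k(t)$ for $t'\ge0$. It follows that $K_p(x,r)\le C(n,p)\,k(\ln(1/r))$. Finally, $k\le k_0+8e^2(g+1)\le9e^2g$ for large $t$, which gives both estimates of the theorem. \qed

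\section{Proof of Theorems \ref{tO}, \ref{tD} and \ref{tE}}

\subsection{Proof of Theorem \ref{tO}}

Assume \eqref{crit}. Fix $p\in(\frac{n-1}2,q)$ and a ball $\overline{B_{r_0}(x)}\subset B_1$, and put $N=n/(q-p)$. Here the constants may depend on $b$. For $r<r_0$ write $b=b'+b''$, where $b''=b\,\mathbf 1_{\{|b|>r^{-N}\}}$. Then
$$
\int|b''|^p\le r^{N(q-p)}\|b\|_{L_q}^q=Cr^n ,
$$
so $b''$ contributes at most $Cr$ to $K_p(x,r)$. For $b'$ the H\"older inequality gives
$$
\int_{B_r(x)}|b'|^p\le\Bigl(\int_{B_r(x)}|\xi-x|^{n-p}|b'|^nd\xi\Bigr)^{p/n}\Bigl(\int_{B_r}|\xi|^{-p}d\xi\Bigr)^{1-p/n}.
$$
Put $\Psi(r)=\psi(r^{-N})$. Since $\psi(|b'|)\le\Psi(r)$, we obtain
$$
K_p(x,r)^n\le Cr^n+C\Psi(r)J(r),\qquad J(r)=r^{p-n}\int_{B_r(x)}|\xi-x|^{n-p}\frac{|b|^n}{\psi(|b|)}\,d\xi .
$$
By Fubini's theorem and \eqref{orl}, $\int_0^{r_0}J(r)\,dr/r<\infty$.

If $C_0K_p(x,r)\le\frac12\ln\Psi$, then $(\ln\Psi)^n/\Psi\le C\Psi^{-1/2}\le Ce^{-C_0K_p(x,r)}$. Otherwise $(\ln\Psi)^n/\Psi\le CK_p(x,r)^n/\Psi$. In both cases
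$$
\frac{(\ln\Psi(r))^n}{\Psi(r)}\le C\bigl(e^{-C_0K_p(x,r)}+r^n+J(r)\bigr).
$$
Integrate against $dr/r$ over $(0,r_0)$. By \eqref{crit} the integral of the left-hand side diverges. Hence $\int_0e^{-C_0K_p(x,r)}dr/r=\infty$, and $u$ is continuous at $x$ by Theorem \ref{tH}.

Now let the integral \eqref{crit} converge. The function $G(r)=r^{-1}\ln\psi(r^{-1/2})$ is decreasing, and
$$
\int_0^1e^{-rG(r)}\,\frac{dr}r=2\int_1^\infty\frac{dt}{t\psi(t)}<\infty .
$$
Take $b$ and $u$ from Theorem \ref{tC}. Distinguishing the cases $|b(x)|\le|x|^{-1/2}$ and $|b(x)|>|x|^{-1/2}$, we see that near the origin
$$
\frac{|b|^n}{\psi(|b|)}\le|x|^{-n/2}+C\,\frac{(\ln\psi(|x|^{-1/2}))^n}{|x|^n\,\psi(|x|^{-1/2})}.
$$
The right-hand side is integrable, and $b$ is bounded away from the origin. So \eqref{orl} holds. \qed

\subsection{Proof of Theorem \ref{tD}}

1) If $\liminf_{r\to0}K_p(x,r)<\infty$, then by \eqref{dbl} the integral in Theorem \ref{tH} diverges. Hence $r^{p-n}\int_{B_r(x)}|b|^p\to\infty$ at every $x\in\Sigma(u)$. On the other hand, for an integrable function $f$ and $0\le s<n$, the set where $\limsup_{r\to0}r^{-s}\int_{B_r(x)}|f|>0$ has $\mathcal H^s$-measure zero \cite[\S2.4.3]{EG}.

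2) Let $E\subset D$ be a product of $n-1$ copies of a self-similar Cantor set of dimension $d/(n-1)$. Then $E$ has dimension $d$. For $t\le r$, the part of $E$ in any ball of radius $r$ can be covered by $C(r/t)^d$ balls of radius $t$.

Let $\delta$ be the regularized distance to $E$ \cite[Chapter VI, Theorem 2]{St}. It is smooth off $E$ and comparable to $\dist(\cdot,E)$, and $|\dd^\alpha\delta|\le C_\alpha\delta^{1-|\alpha|}$. We multiply it by a constant so that $\delta\le1$ on $D$. The covering property implies
\begin{equation}\label{aik}
\int_{|y'-y|<r}\delta(y')^{-\mu}dy'\le Cr^{n-1-\mu},\qquad0\le\mu<n-1-d,
\end{equation}
for all $y$ and $r$. Choose $\er>0$ with $p-1+2p\er<n-1-d$. For $\lambda\ge1$ put
$$
\kappa=\lambda\delta^{-\er},\qquad
Y(y)=c_n\int_{|y'|<2}\frac{y-y'}{|y-y'|^{n-1}}\,\frac{\kappa(y')}{\delta(y')}\,dy' ,
$$
where $1/c_n$ is the area of the unit sphere of $\R^{n-1}$. Since $1+\er<n-1-d$, the density $\kappa/\delta$ is integrable. The field $Y$ is smooth on $\overline D\setminus E$, and $\div Y=\kappa/\delta$ there.

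The ball $|y'-y|<\frac12\dist(y,E)$ contributes at most $C\lambda\delta(y)^{-\er}$ to $|Y(y)|$. By \eqref{aik}, a shell $r\le|y'-y|<2r$ contributes at most $C\lambda r^{-\er}$. Summation over the dyadic shells gives $|Y|\le C\kappa$. Next, $\int_D\kappa^{2p}\delta^{1-p}dy<\infty$ by \eqref{aik}. As $p\ge2$, all conditions \eqref{data} hold, with $M$ independent of $\lambda$, and $b\in L_p(B_1)$ by \eqref{bb}. Finally,
$$
S\le C\sum_{j\ge0}e^{2j}\exp(-\lambda^2e^{2\er j}/8)\to0\quad\text{as }\lambda\to\infty ,
$$
so Lemma \ref{lcon} applies for large $\lambda$. \qed

\subsection{Proof of Theorem \ref{tE}}

We use a shear flow, which reduces the problem to a Schr\"odinger equation in $\R^{n-1}$. Such flows were used in \cite{AD,FK} to show that local boundedness fails at $p=\frac{n-1}2$. For $\phi\in W_p^2(D)$ put
$$
\omega=2+\sin\phi,\qquad a[\phi]=1+\frac{\Delta\omega}\omega=1+\frac{\cos\phi\,\Delta\phi-\sin\phi\,|\n\phi|^2}{2+\sin\phi}.
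$$
Since $2p=n-1$, we have $W_p^2(D)\subset W_{2p}^1(D)$, so the map $\phi\mapsto a[\phi]$ is continuous from $W_p^2(D)$ to $L_p(D)$. The drift $b=a[\phi](y)\,e_n$ is divergence-free, and $u=e^z\omega(y)$ is a bounded solution to \eqref{eq}.

Let $\{y_j\}$ be dense in $D$. There are nonnegative $\phi_j\in C_0^\infty(\R^{n-1})$ with $\phi_j(y_j)>j$ and with arbitrarily small $W_p^2$-norm: cut off and mollify a small multiple of $\ln\ln(1/|y-y_j|)$. Take $\phi=\sum\phi_j$, with summable norms. Then $\phi$ is essentially unbounded in every ball. The essential range of a $W_1^1$ function on a ball is an interval, so the essential range of $\omega$ on every ball is $[1,3]$. Thus $\Sigma(u)=B_1$.

To get the additional properties we choose the $\phi_j$ inductively. Write $a=a[\phi]$ and $a_N=a[\phi_1+\dots+\phi_N]$, and put $t_1=1$, $M_0=2$. Once $\phi_1,\dots,\phi_N$ are chosen, set
$$
M_N=\max(M_{N-1},1+\sup|a_N|),\qquad\Psi_N=2^NM_N^n,\qquad t_{N+1}=t_Ne^{\Psi_N}.
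$$
We require all later $\phi_j$ to be so small that $\|a-a_N\|_{L_p(D)}\le t_{N+1}^{-n}$. Then
$$
K_p(x,1/t_{N+1})\le M_N/t_{N+1}+Ct_{N+1}^{\,n/p-1-n}\to0 .
$$
Let $\psi=\Psi_N$ on $[t_N,t_{N+1})$ and $\psi=\Psi_1$ on $[0,1)$. Each interval $[t_N,t_{N+1})$ contributes at least $1$ to the integral \eqref{crit}. Since $|a|>M_N$ implies $|a-a_N|>1$,
$$
\int_{\{|a|<t_{N+1}\}}|a|^n\,dy\le CM_N^n+t_{N+1}^n\|a-a_N\|_{L_p}^p\le CM_N^n .
$$
Dividing by $\Psi_N$ and summing over $N$, we obtain \eqref{orl}. \qed

\section{Proof of Theorem \ref{tP}}

Choose distinct points $x_j\in B_1\subset\R^2$ such that both $\{x_{2j}\}$ and $\{x_{2j+1}\}$ are dense. Put $g_j=\ln(2/|x-x_j|)$; these functions are positive in $B_1$. For coefficients with $0<(-1)^jc_j\le2^{-j}$ define
$$
U_N=\sum_{j\le N}c_jg_j,\qquad W_N=\arsinh U_N .
$$
Near $x_j$, $j\le N$, we have $|\n W_N|\le C/(|x-x_j|\,g_j)$, so $W_N\in W_2^1(B_1)$. Let
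$$
u_N=\arctan U_N=\arctan(\sinh W_N),\qquad b_N=-\frac{2U_N\n U_N}{1+U_N^2}=-2\tanh W_N\,\n W_N .
$$
Off the points $x_1,\dots,x_N$ the function $U_N$ is harmonic, and therefore $\Delta u_N=b_N\cdot\n u_N$. A point has zero capacity, $\n u_N\in L_2$ and $b_N\cdot\n u_N\in L_1$. Hence $u_N$ solves \eqref{eq} with the drift $b_N$ in the whole disc.

We claim that $W_N\to W_{N-1}$ in $W_2^1(B_1)$ when $c_N\to0$ and the earlier coefficients are fixed. Convergence in $L_2$ is clear. Take a small disc $B'\subset B_1$ centered at $x_N$ on whose closure $U_{N-1}$ is smooth. Outside $B'$ both $g_N$ and $\n g_N$ are bounded, and the gradients converge by dominated convergence, with the majorant $C(1+|\n W_{N-1}|)$. In $B'$ we write
$$
\n W_N=\frac{\n U_{N-1}}{\sqrt{1+U_N^2}}+\frac{c_N\n g_N}{\sqrt{1+U_N^2}} .
$$
The first term converges boundedly to $\n W_{N-1}$. For the second, the boundedness of $U_{N-1}$ in $B'$ gives
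$$
\int_{B'}\frac{c_N^2|\n g_N|^2}{1+U_N^2}\,dx\le C\int_0^\infty\frac{c_N^2\,dt}{1+c_N^2t^2}=\frac{C\pi}2|c_N| .
$$
This proves the claim.

We can thus choose the coefficients successively so that $\|W_N-W_{N-1}\|_{W_2^1}\le2^{-N}$. The series $U=\sum c_jg_j$ converges in $L_1$ and a.e., and $W_N\to W=\arsinh U$ in $W_2^1(B_1)$. Consequently,
$$
u_N\to u=\arctan U\ \text{ in }W_2^1,\qquad b_N\to b=-2\tanh W\,\n W\ \text{ in }L_2 ,
$$
and $u$ is a bounded solution to \eqref{eq}.

The mean of $g_j$ over $B_r(x_i)$ is at most $\ln(2/r)+1/2$, with equality for $j=i$. For $j\ne i$ it stays bounded as $r\to0$. By dominated convergence for series, the mean of $U$ over $B_r(x_i)$ equals $(c_i+o(1))\ln(1/r)$. So $U$ is essentially unbounded above and below in every disc, and the oscillation of $u$ in every disc is $\pi$. \qed

\section{Comments and remarks}

In this section $n\ge3$ and $\div b=0$.

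\subsection{Morrey spaces}

Let $\frac{n-1}2<p<n$, and let $G>0$ be nonincreasing. Consider the drifts with $K_p(x,r)=O(rG(r))$ as $r\to0$, uniformly in $x$. All solutions are continuous for all these drifts if and only if
$$
\int_0^1e^{-\lambda rG(r)}\,\frac{dr}r=\infty\qquad\text{for every }\lambda>0 .
$$
This follows from Theorem \ref{tH} and from Theorem \ref{tC} applied to $\lambda G$. The critical Morrey space of \cite{NU} corresponds to $G(r)=1/r$.

\subsection{Rearrangement-invariant spaces}

Let $X$ be a rearrangement-invariant Banach function space on $B_1$, and let $f^*$ denote the nonincreasing rearrangement of $|f|$. Assume that for some $p>\frac{n-1}2$ the function
$$
M_pf(x)=\Bigl(\frac1{|B_{|x|}|}\int_0^{|B_{|x|}|}f^*(s)^p\,ds\Bigr)^{1/p}
$$
belongs to $X$ whenever $f$ does. Then all solutions are continuous for all divergence-free $b\in X\cap L_2$ if and only if
$$
\int_0^1\exp\bigl(-rf^*(|B_r|)\bigr)\,\frac{dr}r=\infty\qquad\text{for every }f\in X .
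$$
Indeed, $K_p(x,r)\le r\,(M_pb)^*(|B_r|)$, so the sufficiency follows from Theorem \ref{tH} with $f=C_0M_pb$. For the necessity apply Theorem \ref{tC} with $G(r)=f^*(|B_r|)$. The resulting drift satisfies $|b(x)|\le C(1+G(|x|))$ and so lies in $X$.

\subsection{Stream matrices}

Let $b_i=\sum_j\dd_jA_{ij}$ with a skew-symmetric matrix $A\in L_{2p}(B_1)$, $p>\frac{n-1}2$. Theorem \ref{tH} remains true, without the assumption $b\in L_p$, if $K_p(x,r)$ is replaced by
$$
\Bigl(\frac1{|B_r|}\int_{B_r(x)}|A-A_{B_r(x)}|^{2p}\,dy\Bigr)^{1/(2p)},
$$
where $A_{B_r(x)}$ is the mean of $A$. To see this, subtract the mean, put $K=1+\|A\|_{L_{2p}}$ in Lemma \ref{lhar}, and use the identity
$$
\int f\,b\cdot\n\eta^2=-\sum_{i,j}\int A_{ij}\,\dd_jf\,\dd_i\eta^2 .
$$
In Step 1 the drift term is then at most $\frac14\int\eta^2|\n w|^2+C\mu^2\int|A|^2w^2|\n\eta|^2$. Lemma \ref{lcut} with $F=|A|^2$ gives \eqref{step} with $2N$ in place of $N$. In Step 2 the drift term is at most $C\|A\|_{L_2}\|\eta\n v\|_{L_2}$. In \S2.3 one dilates and mollifies $A$, and \eqref{dbl} holds with another constant.

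Thus, for continuity, the mean oscillation of $A$ may grow like a small multiple of $\ln\ln(1/r)$. The condition $b\in BMO^{-1}$ of \cite{SSSZ} requires it to be bounded.

\subsection{Open questions}

We have not settled the following.
\begin{itemize}
\item What is the threshold value of $a$ in Example 2?
\item What replaces the criterion of \S6.2 for the spaces $X$ that are not preserved by any $M_p$ with $p>\frac{n-1}2$?
\end{itemize}

\begin{thebibliography}{99}

\bibitem{AD} D.~Albritton, H.~Dong, {\it Regularity properties of passive scalars with rough divergence-free drifts}, arXiv:2107.12511.

\bibitem{BS} P.~Bella, M.~Sch\"affner, {\it Local boundedness and Harnack inequality for solutions of linear nonuniformly elliptic equations}, Comm. Pure Appl. Math. 74 (2021), 453--477.

\bibitem{BG} E.~Bombieri, E.~Giusti, {\it Harnack's inequality for elliptic differential equations on minimal surfaces}, Invent. Math. 15 (1972), 24--46.

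\bibitem{EG} L.~C.~Evans, R.~F.~Gariepy, {\it Measure Theory and Fine Properties of Functions}, CRC Press, 1992.

\bibitem{F} N.~Filonov, {\it On the regularity of solutions to the equation $-\Delta u+b\cdot\n u=0$}, arXiv:1209.1243.

\bibitem{FK} N.~Filonov, P.~Khodunov, {\it On the local boundedness of solutions to the equation $-\Delta u+a\dd_zu=0$}, Zap. Nauchn. Sem. POMI 508 (2021).

\bibitem{FS} N.~Filonov, T.~Shilkin, {\it On some properties of weak solutions to elliptic equations with divergence-free drifts}, arXiv:1707.03197.

\bibitem{GT} D.~Gilbarg, N.~S.~Trudinger, {\it Elliptic Partial Differential Equations of Second Order}, Springer, 1983.

\bibitem{I} M.~Ignatova, {\it On the continuity of solutions to advection-diffusion equations with slightly super-critical divergence-free drifts}, Adv. Nonlinear Anal. 3 (2014), 81--86.

\bibitem{IKR} M.~Ignatova, I.~Kukavica, L.~Ryzhik, {\it The Harnack inequality for second-order elliptic equations with divergence-free drifts}, Commun. Math. Sci. 12 (2014), 681--694.

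\bibitem{K} M.~Kontovourkis, {\it On elliptic equations with low-regularity divergence-free drift terms and the steady-state Navier--Stokes equations in higher dimensions}, Ph.D. thesis, University of Minnesota, 2007.

\bibitem{Le} N.~Q.~Le, {\it On optimal H\"older regularity of solutions to the equation $\Delta u+b\cdot\n u=0$ in two dimensions}, arXiv:1611.06911.

\bibitem{M} J.~Moser, {\it On a pointwise estimate for parabolic differential equations}, Comm. Pure Appl. Math. 24 (1971), 727--740.

\bibitem{NU} A.~I.~Nazarov, N.~N.~Ural'tseva, {\it The Harnack inequality and related properties for solutions to elliptic and parabolic equations with divergence-free lower-order coefficients}, St. Petersburg Math. J. 23 (2012), 93--115.

\bibitem{SSSZ} G.~Seregin, L.~Silvestre, V.~\v Sver\'ak, A.~Zlato\v s, {\it On divergence-free drifts}, J. Differential Equations 252 (2012), 505--540.

\bibitem{S} G.~Stampacchia, {\it Le probl\`eme de Dirichlet pour les \'equations elliptiques du second ordre \`a coefficients discontinus}, Ann. Inst. Fourier 15 (1965), 189--258.

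\bibitem{St} E.~M.~Stein, {\it Singular Integrals and Differentiability Properties of Functions}, Princeton University Press, 1970.

\bibitem{W} B.~Wu, {\it On supercritical divergence-free drifts}, arXiv:2106.02408.

\end{thebibliography}
\end{document}
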